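\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\adj}{{\rm adj}}
\begin{document}

\title{Exact Fixed Points of Spin-Orbital Kondo-Type Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fermi-liquid and non-Fermi-liquid fixed points of the SU($n$)$\times$SU($m$) Kondo model are derived exactly, for all $n$ and $m$, within boundary conformal field theory.
The mixed spin-orbital exchange $I$ splits a multiplet of boundary conditions according to a trigonometric form of the Land\'e interval rule. A Ward identity shows that the splitting never vanishes.
For one local electron, one sign of $I$ gives a Fermi liquid. The other gives a stable fixed point with residual entropy $\ln([n-1][m-1])$, where $[x]=\sin\frac{\pi x}{n+m}/\sin\frac{\pi}{n+m}$. The latter is a non-Fermi liquid unless $n=m=2$.
The solution extends to all overscreened multiplets with rectangular Young diagrams, including those selected by Hund's rule.
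\end{abstract}

\section{Introduction}

An orbitally degenerate ion in a metal can exchange its spin, its orbital, or both with a conduction electron.
Kuramoto \cite{Kuramoto} described these processes by three couplings $J$, $K$ and $I$ in a model with SU($n$)$\times$SU($m$) symmetry.
His third-order scaling equations have an unstable fixed point at $J_c=2/m$, $K_c=2/n$, $I=0$, which he labelled (iv).
From there the flow leads either to a Fermi liquid or to a non-Fermi-liquid fixed point (v).
He suggested that (v) is stable in all cases other than $n=m=2$.

Perturbation theory cannot settle this suggestion.
Although $J_c$ and $K_c$ are small for large $n$ and $m$, the expansion parameters are $nJ_c$ and $mK_c$, and their product is 4.
In fact the third-order eigenvalue of $I$ at (iv) is $n/m+m/n\ge2$, which would require an operator of negative scaling dimension.

Later non-perturbative work has dealt with particular small groups.
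The case $n=m=2$ was studied in refs.~\cite{Pang,Ye,KK}, and Kusunose and Kuramoto \cite{KK} identified its symmetry $I\to-I$ as a particle-hole transformation.
The SU(2)$\times$SU(3) model with two local electrons arises in Hund metals \cite{Aron}. It has been analyzed by the numerical renormalization group, with conformal field theory used to interpret the spectra \cite{Horvat,Walter,Wang}.
The work closest to ours is that of Wang {\it et al.} \cite{Wang}, who found numerically in that model a level crossing between a Fermi liquid and a non-Fermi liquid.
To our knowledge the fixed point (v) has not been identified for general $n$ and $m$, and no rule is known that predicts the phases for a given multiplet.

In this paper we solve both problems.
We derive the effective Hamiltonian for antiferromagnetic $J$, $K$ and small $I$, without expanding in the running values of $J$ and $K$.
The main results are the interval rule (\ref{eq:rule}), the formula (\ref{eq:amp}) which shows that its prefactor is not zero, and the properties (\ref{eq:g})--(\ref{eq:chi}) of the fixed point (v).

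The derivation is field-theoretical. It takes as given the fusion rule for the ordinary multi-channel Kondo model and level-rank duality, both stated in Section 2.
One further assumption, stated in Section 4.1, serves only to say which of the two phases has $I>0$.
Several ideas are borrowed.
The equivalence of spin and orbital overscreening is known \cite{Bolech,Wang}, as is the decomposition of two chiral Kondo impurities into fusion channels \cite{Gabay,Lotem}.
The current used in Section 3 is that of fractional supersymmetry \cite{ABL}, which is related to the kink description of the Kondo problem \cite{Fendley}. We treat it by Zamolodchikov's counting argument \cite{Zam}.

Section 2 decomposes the fixed point (iv) and derives the effective Hamiltonian up to one constant.
Section 3 derives the Ward identity for the multi-channel Kondo model.
In Section 4 we use it to determine the constant, and then describe the phases.
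Section 5 gives a summary and the remaining problems.

\section{Effective Hamiltonian near the Decoupled Fixed Point}

\subsection{Decomposition of the fixed point}

We take $nm$ right-moving fermions $\psi$ with unit velocity on an antiperiodic ring of length $L$, with $n,m\ge2$.
Let $X^a$ and $X'^\alpha$ be the generators of SU($n$) and SU($m$), normalized as ${\rm Tr}\,X^aX^b=\delta_{ab}/2$.
Primes refer to the orbital sector throughout.
The currents are
$j^a=\psi^\dagger X^a\psi$, $j'^\alpha=\psi^\dagger X'^\alpha\psi$ and $j^{a\alpha}=\psi^\dagger X^aX'^\alpha\psi$.
The model is
\begin{equation}
H=H_0+2\pi\left[J\,S^aj^a(0)+K\,T^\alpha j'^\alpha(0)+4I\,W\right],
\qquad W=S^aT^\alpha j^{a\alpha}(0),
\label{eq:H}
\end{equation}
with small bare couplings $J,K>0$. The spin and orbital Kondo temperatures are $T_K$ and $T_K'$.
As a cut-off we smear the currents with a narrow even function, so that spin and orbital sectors decouple exactly at $I=0$.
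Another cut-off may shift the origin of $I$ and add potential scattering.

The local spin $S$ has the rectangular Young diagram $\lambda=(p^r)$, with $r$ rows and $p$ columns.
The local orbital moment $T$ has the diagram $\mu$ whose transpose is $\mu^t=(p'^{\,r'})$.
Both moments are overscreened:
\begin{equation}
1\le r,r'\le n-1,\qquad 1\le p,p'\le m-1 .
\end{equation}
A multiplet formed by $rp$ electrons in one shell has $\mu=\lambda^t$.
Kuramoto's model is the case $r=p=r'=p'=1$.
We use the notation
\begin{equation}
N=n+m,\qquad h=\frac nN,\qquad h'=\frac mN=1-h,\qquad
[x]=\frac{\sin(\pi x/N)}{\sin(\pi/N)} .
\end{equation}
Here $h$ and $h'$ are the dimensions of the adjoint primary fields of SU($n$)$_m$ and SU($m$)$_n$.

We rely on the following two known results.

(A) {\it Level-rank duality} \cite{NT,duality}.
The Fock space is a sum of products of charge, spin and orbital towers,
\begin{equation}
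\bigoplus_\Lambda B_{|\Lambda|}\otimes V_\Lambda\otimes V'_{\Lambda^t}.
\label{eq:Fock}
\end{equation}
The sum runs over integer sequences with $\Lambda_1\ge\dots\ge\Lambda_n\ge\Lambda_1-m$, and $|\Lambda|=\sum_i\Lambda_i$ is the charge.
The label $\Lambda^t$ is the transposed diagram if $0\le\Lambda_i\le m$, and is unchanged by the rotation
$R\Lambda=(\Lambda_n+m,\Lambda_1,\dots,\Lambda_{n-1})$.
The map $\Lambda\mapsto\Lambda^t$ respects the fusion product $\times$.
Acting on the fermions, the topological line $\Lambda^t$ of the orbital sector is isomorphic to the conjugate line $\bar\Lambda$ of the spin sector, combined with a shift of the charge.
This isomorphism also respects junctions of lines.

(B) {\it The fusion rule} \cite{AL,Parcollet,BG}.
In the multi-channel Kondo model the impurity becomes, at low energy, the topological line $\lambda$.
Each tower $V_\Lambda$ is replaced by $V_{\Lambda\times\lambda}$, and the residual entropy is $\ln d_\lambda$, where $d_\lambda$ is the quantum dimension.
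Local operators have asymptotic expansions in the boundary operators, which are found by fusing with both $\lambda$ and $\bar\lambda$.
The entropy agrees with the Bethe Ansatz \cite{Bethe}.

At $I=0$ we apply (B) to the two sectors separately. This defines the exact fixed point (iv).
In terms of the characters of the towers its partition function is
$Z=\sum_\Lambda\chi^c_{|\Lambda|}\,\chi_{\Lambda\times\lambda}\,\chi'_{\Lambda^t\times\mu}$.
Let $\kappa=(0^{n-r'},(-p')^{r'})$ be the conjugate of $\mu^t$, and write the fusion coefficients as ${\cal N}$.
By (A) we have
$\Lambda^t\times\mu=\sum_M{\cal N}_{\Lambda\mu^t}^M M^t=\sum_M{\cal N}_{M\kappa}^\Lambda M^t$.
Summing over $\Lambda$ first, we obtain
\begin{equation}
Z=\sum_{\nu\in\lambda\times\kappa}Z_\nu,\qquad
Z_\nu=\sum_M\chi^c_{|M|-r'p'}\;\chi_{M\times\nu}\;\chi'_{M^t}.
\label{eq:Z}
\end{equation}
By the last part of (A), this is a decomposition of the boundary condition itself, and not only of its spectrum.
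The sector $\nu$ is the fixed point obtained by fusion with $\nu$ in the spin sector alone, together with a uniform phase shift.

To list the sectors, suppose first that
\begin{equation}
r+r'\le n,\qquad p+p'\le m .
\label{eq:reduced}
\end{equation}
The second inequality makes $\lambda\times\kappa$ equal to the ordinary tensor product \cite{DMS}.
By the first, this product is the sum over diagrams $\zeta$ of the mixed tensors with covariant part $\lambda/\zeta$ and contravariant part $\mu^t/\zeta$ \cite{Koike}.
Removing $\zeta$ from a rectangle leaves a single rotated diagram. Hence the sectors are
\begin{equation}
\nu(\zeta)=(p-\zeta_r,\dots,p-\zeta_1,\;0,\dots,0,\;\zeta_1-p',\dots,\zeta_{r'}-p'),
\label{eq:nu}
\end{equation}
each occurring once. Here $\zeta$ is any diagram inside the rectangle $\zeta_{\max}$ with $\min(r,r')$ rows and $\min(p,p')$ columns.

The condition (\ref{eq:reduced}) is no restriction.
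Up to uniform shifts of the entries, applying $R^{-r}$ to $\lambda$ and $R^{r'}$ to $\kappa$ changes $(r,p,r',p')$ into $(n-r,m-p,n-r',m-p')$.
Conjugation changes it into $(n-r,p,n-r',p')$.
The first operation can be used to achieve $p+p'\le m$, and then the second to achieve $r+r'\le n$.
Both only relabel the sectors, and both preserve $d_\nu$.
We use the labels $\zeta$ in this sense in all cases.

\subsection{Stability of the sectors}

A perturbation allowed by the symmetry is a neutral singlet of SU($n$)$\times$SU($m$).
In a spin or orbital vacuum tower, the singlets have dimension 0 or at least 2.
In any other tower, a singlet needs at least one current acting on the primary field, and one current suffices only for the adjoint.

The operators between sectors $\nu$ and $\tilde\nu$ lie in the towers
$B_{|\Lambda|}\otimes V_{\Lambda\times\tilde\nu\times\bar\nu}\otimes V'_{\Lambda^t}$.
The product of three vacuum towers occurs once if $\nu=\tilde\nu$, and does not occur otherwise.
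The allowed operators with dimension below 2 are therefore:
\begin{itemize}
\item the projectors $P_\nu$ on the sectors, with dimension 0;
\item $P_\nu$ times the charge current, which only changes the phase shift;
\item first descendants of adjoint fields, with dimensions $1+h$ and $1+h'$.
\end{itemize}
Within one sector $P_\nu$ is a constant. Thus {\it each sector is a stable fixed point}, up to its phase shift.
The fixed point (iv) is unstable only because the sectors can acquire different energies.
The exact eigenvalue of this instability is 1.

The expansion of $W$ begins with an operator $w=\sum_\nu w_\nu P_\nu$.
To first order in $I$, the effective Hamiltonian is that of the fixed point plus
\begin{equation}
\sum_\nu E_\nu P_\nu,\qquad E_\nu=8\pi I\,w_\nu .
\end{equation}
This description is asymptotically exact when the $E_\nu$ are small compared with $T_K$ and $T_K'$.

\subsection{Interval rule}

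The numbers $w_\nu$ do not depend on the state, so we may evaluate them in a convenient model space ${\cal M}$.
We choose the neutral states at the top of $B_0\otimes V_\lambda\otimes V'_\mu$ at the fixed point, and suppress the indices within the multiplet $(\lambda,\mu)$.

This space has two natural bases.
By eq.~(\ref{eq:Z}) with $M=\mu^t$, each sector contributes one state $|\nu\rangle$.
On the other hand, the label $\Lambda$ of the bare electrons in eq.~(\ref{eq:Fock}) is conserved at $I=0$, and it also labels the states.
In the calculus of topological lines \cite{FFRS}, ${\cal M}$ is the space of networks joining the lines $\lambda$ and $\kappa$.
The state $|\nu\rangle$ is the projector $P_\nu$, whose squared norm is $d_\nu$, divided by $\sqrt{d_\nu}$.
The state labelled $\Lambda$ is the exchange of a line $\Lambda$ between $\lambda$ and $\kappa$.
In particular $\Lambda=0$ is the identity $\sum_\nu P_\nu$, which gives the normalized state
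\begin{equation}
|e_0\rangle=\sum_\nu\left(\frac{d_\nu}{d_\lambda d_\kappa}\right)^{1/2}|\nu\rangle .
\label{eq:e0}
\end{equation}

Adding and then removing a box shows that the multiplicity of any $\nu$ in $\adj\times\nu$ is the number of its nonzero affine Dynkin labels minus one.
For our rectangles this multiplicity is 1.
Hence exactly one state $|e_1\rangle$ of ${\cal M}$ has $\Lambda=\adj$.

The current $j^{a\alpha}$ is an adjoint primary field of both current algebras, so it takes $\Lambda=0$ to $\Lambda=\adj$ only.
This selection rule is exact for all $J$ and $K$, and gives
\begin{equation}
w|e_0\rangle=\langle e_1|w|e_0\rangle\,|e_1\rangle .
\label{eq:sel}
\end{equation}
Comparing with eq.~(\ref{eq:e0}), we see that $w_\nu$ is proportional to the eigenvalue of adjoint exchange in the channel $\nu$.

To find this eigenvalue, encircle both lines by a loop in the fundamental representation $\square$.
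In the channel $\nu$ the loop equals the ratio ${\cal S}_{\square\nu}/{\cal S}_{0\nu}$ of modular matrix elements. This ratio is $z^{-|\nu|/n}\gamma_\nu$, where \cite{DMS}
\begin{equation}
\gamma_\nu=\sum_{i=1}^n z^{\nu_i+(n+1)/2-i},\qquad z=e^{2\pi i/N}.
\end{equation}
The prefactor is common to all sectors, since $|\nu|=|\lambda|+|\kappa|$.
Now pinch the loop between the two lines and use $\square\times\bar\square=0+\adj$.
The first term consists of two separate loops and does not depend on $\nu$. The second is adjoint exchange.
Therefore adjoint exchange is proportional to $\gamma_\nu$ minus a constant, provided that $\gamma_\nu$ is not itself constant.

Adding a box to $\zeta$ in row $i$ and column $j$ lowers $\nu_{r+1-i}$ by one and raises $\nu_{n-r'+i}$ by one.
The change of $\gamma_\nu$ is
\begin{align}
&(z-1)z^{(n-1)/2}\left(z^{j-i-p'-n+r'}-z^{p-r-j+i}\right)\nonumber\\
&\qquad=4\sin^2\!\frac{\pi}{N}\;z^{(p-p'-r+r')/2}\,\bigl[\,n+p+p'-r-r'+2(i-j)\bigr].
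\label{eq:step}
\end{align}
The phase is the same for all boxes.
Under the condition (\ref{eq:reduced}) the argument of the bracket lies between 2 and $N-2$, so the bracket is positive.
The relabellings of Section 2.1 only multiply $\gamma_\nu$ by a common phase or conjugate it.
We thus obtain the interval rule
\begin{equation}
E_\zeta=-\Delta\,(x_\zeta-\bar x),\qquad
x_\zeta=\sum_{(i,j)\in\zeta}\bigl[\,n+p+p'-r-r'+2(i-j)\bigr].
\label{eq:rule}
\end{equation}
Here $\bar x$ is the average of $x_\zeta$ with weights $d_\nu$, because $\langle e_0|w|e_0\rangle=0$. The real constant $\Delta$ is proportional to $I$.

The ratios of the intervals are universal. They do not even depend on $T_K/T_K'$.
Since every box increases $x_\zeta$, the lowest sector is $\zeta_{\max}$ for $\Delta>0$ and the empty diagram for $\Delta<0$.
It remains to show that $\Delta/I$ is not zero. This is a question about the whole crossover from weak coupling.

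\section{Ward Identity of the Multi-Channel Kondo Model}

In this section we put $K=I=0$.
Between $\Lambda=0$ and $\Lambda=\adj$ the mixed current is a single product, $j^{a\alpha}=\phi^a\phi'^\alpha$, of chiral primary fields with dimensions $h$ and $h'$.
Thus $W$ is the product of $S\cdot\phi(0)$ and $T\cdot\phi'(0)$, and we need the first factor at low energy.

Consider the singlet field
\begin{equation}
G(x)=j^a(x)\phi^a(x),
\end{equation}
which has dimension $1+h$. The product is regular because the structure constants satisfy $f_{aab}=0$.
Away from the impurity $G$ propagates freely. We now show that in the scaling limit its jump at the impurity is a time derivative:
\begin{equation}
G(0^+)-G(0^-)=-c\;i[H,\,S\cdot\phi(0)],
\label{eq:jump}
\end{equation}
where $c$ depends on $J$ but not on $L$.

The interaction contains only currents. Hence, to every order in $J$, the jump is a local singlet made of impurity operators and descendants of $\phi$.
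Terms with dimension above $1+h$ vanish with the cut-off length.
The remaining candidates are
\begin{equation}
S\cdot\phi\qquad\mbox{and}\qquad M^{ab}:\!j^a\phi^b\!:,
\end{equation}
where $M^{ab}$ is an invariant tensor of impurity operators.
For the first candidate we have used the fact that $\lambda\otimes\bar\lambda$ contains only self-conjugate representations, each once. This follows from eq.~(\ref{eq:nu}) with $r'=r$ and $p'=p$, read as an ordinary tensor product.

The coefficients of the candidates are fixed by the current algebra, whichever towers $\phi$ connects. We may therefore impose on them any symmetry of $j^{a\alpha}$.
Choose generators with $(X^a)^{\rm T}=\eta_aX^a$, $\eta_a=\pm1$.
Transposition in the momentum occupation-number basis leaves $H$ invariant and acts as
\begin{equation}
S^a\to\eta_aS^a,\qquad j^a(x)\to\eta_aj^a(-x),\qquad \phi^a(x)\to\eta_a\phi^a(-x).
\end{equation}
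The jump is odd under this operation, whereas $S\cdot\phi$ is even.

The product $\adj\otimes\lambda$ has no multiplicities. Thus $M$ is a combination of real Hermitian projectors, and $(M^{ab})^{\rm T}=\eta_a\eta_bM^{ba}$.
The odd candidates are therefore those with $M^{ab}=-M^{ba}$.
The antisymmetric square of the adjoint consists of the adjoint and, for $n\ge3$, two representations that are not self-conjugate.
The latter do not occur in $\lambda\otimes\bar\lambda$, so $M^{ab}\propto f_{abc}S^c$.
Hence there is only one odd operator.
The commutator $i[H,S\cdot\phi]$ is also odd, has dimension $1+h$, and is nonzero at $J=0$. This establishes eq.~(\ref{eq:jump}).

We now take a matrix element.
Let $u_0$ and $u_1$ be the lowest multiplets of total symmetry $\lambda$ for the impurity coupled to $V_0$ and to $V_\adj$, respectively.
Let $\omega=E(u_1)-E(u_0)$ be their energy difference in the spin sector.
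Free propagation gives $\langle u_1|G(x)|u_0\rangle\propto e^{-i\omega x}$ for $0<x<L$.
Between these two towers we also have $G(x+L)=e^{-2\pi ih}G(x)$.
The left-hand side of eq.~(\ref{eq:jump}) thus becomes
$(e^{i\omega L/2}-e^{2\pi ih-i\omega L/2})\langle u_1|G(L/2)|u_0\rangle$, and we find
\begin{equation}
c\,\omega\,\langle u_1|S\cdot\phi(0)|u_0\rangle
=2e^{i\pi h}\sin\!\left(\pi h-\frac{\omega L}{2}\right)\langle u_1|G(L/2)|u_0\rangle .
\label{eq:Ward}
\end{equation}
This identity holds for every value of $LT_K$. It relates an impurity operator to a field far from the impurity.

The constant $c$ can be read off at weak coupling.
For $L=2\pi$ the interaction is $J\sum_kS^aj^a_k$ in terms of Fourier modes.
Since $S\cdot j_0=-n/2$ on $u_1$, we have $\omega=h-nJ/2$ to first order.
The current algebra gives
$[j_k^a,G(x)]=(2n+m)\,k\,e^{-ikx}\phi^a(x)/4\pi$.
The matrix element of $G$ vanishes at $J=0$, and the first-order correction to each state is $-J\sum_{k>0}k^{-1}S\cdot j_{-k}|u\rangle$. Hence
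\begin{equation}
\langle u_1|G(x)|u_0\rangle
=-J\,\frac{2n+m}{4\pi}\,e^{-ihx}\langle u_1|S\cdot\phi(0)|u_0\rangle\sum_{k>0}2\cos kx .
\end{equation}
The regulated sum equals $-1$ away from the impurity. Substitution in eq.~(\ref{eq:Ward}) gives
\begin{equation}
c=\tfrac14N(2n+m)\,J^2\,\bigl(1+O(J)\bigr).
\label{eq:c}
\end{equation}

In the opposite limit $LT_K\gg1$, both $u_0$ and $u_1$ tend to the top of a tower $V_\lambda$.
They are split only by irrelevant operators, the leading one having dimension $1+h$. Therefore the limit
\begin{equation}
A=\lim_{L\to\infty}L^{1+h}\,\omega
\label{eq:A}
\end{equation}
is finite. It equals $T_K^{-h}$ times a number that depends only on $n$, $m$ and $\lambda$.
The orbital sector has corresponding quantities $G'$, $c'$, $\omega'$ and $A'$.

\section{Fixed Points of Generalized Kondo-Type Models}

\subsection{Magnitude of the splitting}

At $I=0$ the states $e_0$ and $e_1$ are the limits of $u_0\otimes u_0'$ and $u_1\otimes u_1'$.
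We multiply eq.~(\ref{eq:Ward}) by its orbital counterpart.
The left-hand side then contains $W$, and the right-hand side contains the local field $GG'=j^aj'^\alpha j^{a\alpha}$ at $x=L/2$.
The latter can be evaluated at the fixed point.

Within the model space the Wigner--Eckart theorem gives
\begin{equation}
L\,j^{a\alpha}(x)=y\,X_\lambda^aX_\mu'^\alpha ,
\end{equation}
where $X_\lambda$ and $X'_\mu$ are the generators of the multiplet and $y$ acts on ${\cal M}$.
A field away from the impurity commutes with $P_\nu$, so $y=\sum_\nu y_\nu P_\nu$.
Moreover $y$ obeys the same selection rule (\ref{eq:sel}) as $w$.
Between states at the top of their towers, only the zero modes of $j^a$ and $j'^\alpha$ contribute to $GG'$.
Hence $L^3GG'=C_\lambda C_\mu\,y$, where $C_\lambda$ and $C_\mu$ are the quadratic Casimir invariants.
Using $h+h'=1$, we obtain for $L\to\infty$
\begin{equation}
cc'AA'\,w_\nu=-4\sin^2(\pi h)\,C_\lambda C_\mu\,y_\nu .
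\label{eq:amp}
\end{equation}
The identity is first obtained for the matrix element between $e_1$ and $e_0$. It then holds for every $\nu$ by eqs.~(\ref{eq:e0}) and (\ref{eq:sel}).

Suppose first that $\mu=\lambda^t$.
The sector $\zeta_{\max}$ is then $\nu=0$, which consists of free fermions with a phase shift.
Its highest-weight state in ${\cal M}$ has $rp$ electrons in the first level above the Fermi sea, with spin index at most $r$ and orbital index at most $p$.
For diagonal generators put $\xi=\sum_{i\le r}X_{ii}$ and $\xi'=\sum_{l\le p}X'_{ll}$.
In this state $X_\lambda=p\xi$ and $X'_\mu=r\xi'$, while $L\langle\psi^\dagger XX'\psi\rangle=\xi\xi'$. Therefore
\begin{equation}
y_0=\frac1{rp}\neq0 ,
\end{equation}
and consequently $\langle e_1|y|e_0\rangle\ne0$.

For a general pair, the limit of $L^3\langle e_1|GG'|e_0\rangle$ is the product of a factor that depends only on $\lambda$ and a factor that depends only on $\mu$.
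The pairs $(\lambda,\lambda^t)$ and $(\mu^t,\mu)$ just treated show that neither factor vanishes.
Thus $y\neq0$ in all cases.
Since all factors on the left of eq.~(\ref{eq:amp}) are finite, we conclude that {\it $A$, $A'$ and $\Delta/I$ are all nonzero}.

The plane $I=0$ is therefore a level-crossing transition between the two extreme sectors of eq.~(\ref{eq:rule}).
By eqs.~(\ref{eq:c}) and (\ref{eq:A}), the energy scale of the crossing is
\begin{equation}
|\Delta|={\rm const}\times\frac{|I|}{J^2K^2}\;T_K^{\,n/N}\,{T_K'}^{\,m/N}.
\label{eq:scale}
\end{equation}

The third-order theory provides an independent check.
To first order in $I$, and with $l$ the logarithm of the cut-off, the equations of ref.~\cite{Kuramoto} are
\begin{equation}
\frac{dJ}{dl}=-\frac n2J^2\Bigl(1-\frac J{J_c}\Bigr),\qquad
\frac{d\ln I}{dl}=-nJ-mK+\frac{nm}4(J^2+K^2),
\end{equation}
and the analogous equation for $K$.
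They conserve $I(J_c-J)(K_c-K)/J^2K^2$.
The running $I$ near the fixed point is thus proportional to the bare $I/J^2K^2$, divided by the two irrelevant couplings.
This is the structure of eq.~(\ref{eq:amp}).
The exponents $n/m$ and $m/n$ of that theory are approximations to $h$ and $h'$, valid in opposite limits.

We finally consider the sign. For $\mu=\lambda^t$ the energy of the Fermi-liquid sector is
\begin{equation}
E_0=-\frac{32\pi\sin^2(\pi h)\,C_\lambda C_\mu}{rp\;cc'AA'}\;I .
\label{eq:E0}
\end{equation}
Hence the Fermi liquid lies at $I>0$ if and only if $AA'>0$.
For $n=m$ and $r=p$, which includes Kuramoto's model with $n=m$, this condition holds because the spin and orbital problems are the same up to a scale.

In the other cases, define the running coupling $J(L)=(2/n)(h-\omega L/2\pi)$.
It equals $J$ at weak coupling and approaches its limit as $2/N-AL^{-h}/\pi n$.
Thus $A>0$ means that $J(L)$ approaches its fixed point from below, without overshooting.
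We have not derived this for general $n$ and $m$.
We assume it, in both sectors, only when we attach a sign of $I$ to a phase.
The resulting assignment agrees with the Fermi liquid on the Coqblin--Schrieffer line $I=mJ/2=nK/2$, with the third-order flow \cite{Kuramoto}, and with the numerical results of ref.~\cite{Wang}.

\subsection{SU($n$)$\times$SU($m$) model with one local electron}

In Kuramoto's model there are two sectors, $\square\times\bar\square=0+\adj$.
The sector $\nu=0$ is the Coqblin--Schrieffer Fermi liquid. By eq.~(\ref{eq:Z}) its phase shift tends to $\delta=\pi/nm$ as $I\to0$.
The other branch of the flow out of (iv) ends in the sector $\nu=\adj$.
{\it The fixed point (v) is therefore given by fusion with the adjoint representation of SU($n$)$_m$}, with the same phase shift $\delta$.
It is stable by Section 2.2.

Its residual entropy is $\ln g$, with
\begin{equation}
g=d_\adj=[n]^2-1=[n-1][m-1].
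\label{eq:g}
\end{equation}
The amplitude for an electron at the Fermi level to scatter into a single electron is $e^{2i\delta}\gamma_\adj/\gamma_0$ \cite{AL}.
From eq.~(\ref{eq:step}) and $\gamma_0=[n]$ we obtain
\begin{equation}
S_{(1)}=e^{2i\delta}\left(2\cos\frac{2\pi}{n+m}-1\right).
\label{eq:S}
\end{equation}

For $n+m\ge5$ we have $g>1$ and $|S_{(1)}|<1$, so the fixed point is a non-Fermi liquid.
In this case $\adj\times\adj$ contains the adjoint. There are then boundary operators with the quantum numbers of $S$ and $T$, with dimensions $h$ and $h'$.
The leading singularities of the dynamical susceptibilities at frequency $\Omega$, and of the specific heat at temperature $T$, are
\begin{equation}
\chi''_{\rm spin}\propto\Omega^{(n-m)/N},\qquad
\chi''_{\rm orb}\propto\Omega^{(m-n)/N},\qquad
C_{\rm imp}\propto T^{\,2\min(n,m)/N}.
\label{eq:chi}
\end{equation}
For $n=m$ the last law is replaced by $T\ln(1/T)$.

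For $n=m=2$ we find instead $g=1$ and $S_{(1)}=e^{-i\pi/2}$.
The adjoint is then a spin 1, which two channels screen exactly.
The fixed point (v) still exists and is still stable, but it is a Fermi liquid with phase shift $-\pi/4$.
It is the particle-hole image of the sector $\nu=0$, as the symmetry found in ref.~\cite{KK} requires.
This confirms Kuramoto's suggestion and explains its single exception.

For $T$ and $|\Delta|$ much smaller than $T_K$ and $T_K'$, the impurity partition function is
\begin{equation}
Z_{\rm imp}=e^{-E_0/T}+g\,e^{E_0/gT},
\end{equation}
with $E_0$ given by eq.~(\ref{eq:E0}).
The crossover out of (iv) is thus a Schottky anomaly with degeneracy $g$, which in general is not an integer.
The entropy falls from $2\ln[n]$ to either 0 or $\ln g$.

\subsection{Hund's-rule multiplets}

For physical spin we put $n=2$.
With $p<m$ electrons in $m$ orbitals, Hund's rule gives spin $p/2$ and an antisymmetric orbital state. This is the case $r=r'=1$, $p'=p$.
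The sectors are labelled by a spin $F=0,1,\dots,F_{\max}$, where $F_{\max}=\min(p,m-p)$.
Equation (\ref{eq:rule}) becomes
\begin{equation}
E_F-E_{F-1}=\Delta\,[2F]\ \propto\ \sin\frac{2\pi F}{m+2},
\end{equation}
which tends to the Land\'e rule for large $m$.
The two phases are a Fermi liquid and the $m$-channel fixed point with spin $F_{\max}$. The latter has
\begin{equation}
g=[2F_{\max}+1].
\end{equation}

For $m=3$ and $p=2$ we obtain $g=(1+\sqrt5)/2$, spin and orbital dimensions $2/5$ and $3/5$, the entropy $\ln(1+g)$ at the transition, and a crossover scale linear in the distance from it.
All of these agree with the numerical results of Wang {\it et al.} \cite{Wang}.

For five orbitals we predict $g=1+2\cos(2\pi/7)$ for $p=1,4$ and $g=2\cos(\pi/7)$ for $p=2,3$.
In the latter case three sectors cross at the same point, with
$(E_2-E_1)/(E_1-E_0)=2\cos(2\pi/7)$.

We can also list all analogues of the exception $n=m=2$.
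A sector has $d_\nu=1$ only if it has a single nonzero affine Dynkin label.
For $\mu=\lambda^t$ and general $n$, the sector with empty $\zeta$ has the labels $m-2p$, $p$ and $p$ at the nodes $0$, $r$ and $n-r$.
Hence both phases are Fermi liquids if and only if $n=2r$ and $m=2p$.
This is precisely the condition that $\lambda$ and $\mu$ are both self-conjugate.
In that case the particle-hole transformation, which sends $(\lambda,\mu,I)$ to $(\bar\lambda,\bar\mu,-I)$, maps one phase onto the other.

\section{Summary and Outlook}

We have shown that the decoupled fixed point of the SU($n$)$\times$SU($m$) model is a direct sum of stable fixed points.
The mixed exchange splits them according to the universal rule (\ref{eq:rule}), on the nonzero scale (\ref{eq:scale}), and selects one of the two extreme sectors.
For one local electron this identifies the non-Fermi liquid of third-order scaling with fusion by the adjoint representation, and gives its spectrum, entropy, exponents and scattering amplitude for all $n$ and $m$.

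Two questions remain.
The first is the sign of $\Delta/I$, which says on which side of the transition each phase lies.
For $\mu=\lambda^t$ we have derived it when $n=m$ and $r=p$, and have otherwise reduced it to the sign of one finite-size amplitude of the ordinary multi-channel model.
For $\mu\ne\lambda^t$ we have not evaluated it.

The second is the extent of the phases.
Our effective Hamiltonian requires $|\Delta|\ll T_K,T_K'$.
The universal properties of the fixed points hold throughout their basins of attraction, but we have not determined the boundaries of these basins at larger $|I|$ or for ferromagnetic $J$ or $K$.

\end{document}
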